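# Smooth and Finite Accidental Symmetries of Spinning Extremal Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** An accidental symmetry of an extremal horizon is a diffeomorphism that acts on a linear perturbation of the throat, leaves the throat itself alone, and still produces a new solution. Such symmetries are known infinitesimally for Reissner–Nordström and, only in a gauge that is singular on the sphere, for Kerr. We remove the singularity by accompanying the AdS₂ time reparametrization with a rotation whose rate is set by its Schwarzian derivative. For Kerr we exhibit a single smooth perturbation that finite diffeomorphisms carry to near-extreme Kerr at every throat temperature, and also to solutions with ingoing null radiation. We then prove that smooth accidental symmetries exist for rotating axisymmetric spherical horizons in any covariant four-dimensional theory of a metric and neutral scalars, for magnetic Kerr–Newman, and for Myers–Perry black holes in every dimension.

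## 1 Introduction

General covariance guarantees that a diffeomorphism applied to both a background and its perturbation takes solutions to solutions. If it is applied to the perturbation alone, only the isometries of the background come with this guarantee. Near an extremal horizon there are more. Porfyriadis and Remmen [1] found a vector field on AdS₂×S² that is not Killing, but whose Lie derivative turns the leading correction to the throat of extreme Reissner–Nordström (RN) into that of a near-extreme black hole. These corrections are called anabasis perturbations, and they are distinguished by an SL(2) Casimir $\mu$ that vanishes at extremality [2]. The vector field was named an accidental symmetry.

Banerjee, Porfyriadis, and Remmen [3] extended the construction to the near-horizon geometry of extreme Kerr (NHEK) [4]. Their vector field acts by a Lie derivative only after the perturbation has been moved to a gauge that diverges at the poles or at the equator. They asked why this happens, and how the symmetry behaves under higher-derivative corrections. Does a spinning horizon have an accidental symmetry that acts on smooth perturbations? We show that it does, and that the symmetry is tied neither to infinitesimal transformations, nor to the Einstein equation, nor to four dimensions.

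Our maps $\Psi_f$ are labeled by a time reparametrization $f(v)$ and are given in Eq. (10). The results are as follows.

**A. Kerr.** There is one explicit gauge for the extreme Kerr anabasis perturbation, smooth on the whole sphere and across the future horizon, in which every $\Psi_f$ with $1/f'$ quadratic produces a vacuum solution. These solutions include near-extreme Kerr for every $\mu>0$. For general $f$ the image is sourced by ingoing null dust.

**B. Other throats.** Consider any of the following:

1. a rotating four-dimensional AdS₂ throat with axisymmetric $S^2$ cross-section, in any local covariant theory of a metric and neutral scalars;
2. the same with one Maxwell field, subject to a nondegeneracy condition that magnetic Kerr–Newman satisfies;
3. the throat of an extreme Myers–Perry black hole, in any dimension $D\ge5$ and with arbitrary spins.

Take an extreme anabasis perturbation, as defined in Sec. 2; in case 3, take that of the Myers–Perry black hole. For each $\mu$ it has a smooth gauge in which $\Psi_f$ maps it to the solution with Casimir $\mu$. It also has a single smooth gauge in which all four infinitesimal generators (11) act as symmetries. In cases 1 and 2 the gauge covers the exterior, the horizon, and any prescribed depth of the interior.

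The near-extreme perturbations themselves are well studied for Kerr and its four-dimensional relatives, where they form the Jackiw–Teitelboim (JT) sector [5–8]. What is new here is the smooth map that generates them from the extreme perturbation.

Sec. 2 describes the throats and their perturbations. Sec. 3 constructs the symmetry for Kerr and explains the singularity of Ref. [3]. Sec. 4 proves result B, and Sec. 5 adds radiation. We discuss the scope of the results in Sec. 6.

## 2 Perturbations of a spinning throat

We work in ingoing coordinates and consider the metrics

$$
g_\mu=\Gamma\,\sigma_\mu+\gamma_{ab}\,e^ae^b,\qquad \sigma_\mu=(\mu-r^2)\,dv^2+2\,dv\,dr,\qquad e^a=dx^a+rK^a dv. \tag{1}
$$

The extreme throat is $\bar g=g_0$ [9,10]. Here $\Gamma>0$ and $\gamma$ live on a compact cross-section $\Sigma$ and are invariant under a torus of rotations. The vector $K$ is a generator of that torus, with constant components in angular coordinates. Products of one-forms are symmetrized. Background scalars are functions on $\Sigma$, and a background Maxwell field is built from $dr\wedge dv$ and $e^a\wedge e^b$ with coefficients on $\Sigma$. All fields are torus invariant.

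The metrics (1) are related by the large diffeomorphisms of AdS₂ [11], written in ingoing form as in Ref. [6]. Set $p=1/f'>0$ and define

$$
\varphi_f:\ (v,r,x)\mapsto\big(f,\ pr+p',\ x-K\log p\big). \tag{2}
$$

This map sends $dv\to dv/p$ and $r\,dv\to(r+p'/p)\,dv$. It preserves $e^a$ and the background matter. Substitution gives

$$
\varphi_f^*\,g_\mu=\bar g\qquad\text{for}\qquad \mu=p'^2-2pp''=2p^2\,{\rm Sch}(f,v). \tag{3}
$$

Since $d\mu/dv=-2pp'''$, the parameter $\mu$ is constant precisely when $p=p_0+p_1v+p_2v^2$, and then $\mu=p_1^2-4p_0p_2$. We assume this until Sec. 5.

The near-horizon expansion of a smooth extreme black hole is $\bar g+\lambda h+\cdots$. In Gaussian null gauge [12],

$$
h=rP,\qquad P=\alpha\,r^2dv^2+2r\,dv\,\beta_ae^a+q_{ab}\,e^ae^b, \tag{4}
$$

with $\alpha,\beta,q$ smooth and torus invariant on $\Sigma$. Matter perturbations also have the form $rP$. For a scalar, $P$ is a function on $\Sigma$. For a gauge potential, $P=A_0\,r\,dv+A_ae^a$. By an *extreme anabasis perturbation* we mean any solution of this form to the linearized field equations $\mathcal E(\bar g,h)=0$.

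The near-extreme partner of $h$ can be found without knowing $\mathcal E$. Let $P_1$ and $P_2$ be the first and second $r$-derivatives of $P$ at fixed $e^a$. The special conformal Killing vector

$$
S=\tfrac12v^2\partial_v-(rv+1)\partial_r+vK
$$

preserves $e^a$ and acts by $\mathcal L_SP=-P_1$, $\mathcal L_SP_1=vP_1-P_2$, and $\mathcal L_SP_2=2vP_2$. In terms of

$$
H_p=(pr+p')P+(p'r+2p'')P_1+p''rP_2, \tag{5}
$$

these rules give

$$
h=H_1,\qquad \mathcal L_Sh=-H_v,\qquad \mathcal L_S^2h=\tfrac12H_{v^2},\qquad \mathcal L_S^3h=-3P_2. \tag{6}
$$

Hence $H_p$ is a solution for every quadratic $p$. Acting further with $S$ shows that $v^jP_2$ is a solution for every integer $j\geq0$. A differential operator sees only a finite Taylor polynomial at each point, so any function of $v$ times $P_2$ is a solution too.

Now define

$$
h_\mu=h-\mu\left(P_1+\tfrac12rP_2\right). \tag{7}
$$

The pullback by $\varphi_f$ acts as

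$$
P\to P+\frac{p'}{p}P_1+\frac{p'^2}{2p^2}P_2,\qquad P_1\to\frac{P_1}{p}+\frac{p'}{p^2}P_2,\qquad P_2\to\frac{P_2}{p^2},
$$

so that

$$
\varphi_f^*h_\mu=H_p+\frac{p'(pp''-\mu)}{p^2}\,P_2. \tag{8}
$$

The right side is a solution around $\bar g$. By Eq. (3) and covariance, $\mathcal E(g_\mu,h_\mu)=0$. For $\mu>0$, this is a stationary perturbation of a throat with surface gravity $\sqrt\mu$.

To tell these solutions apart we use the usual dilaton $\Phi(v,r)$, the fractional change in the area of the surface of constant $(v,r)$. The normals $\partial_r$ and $\partial_v-rK$ preserve the induced background metric. These surfaces are therefore extremal, and $\Phi$ is invariant under every smooth gauge transformation. Both $h$ and $h_\mu$ have $\Phi=\Phi_1r$, with the same constant $\Phi_1$. In terms of Poincaré time $t=v+1/r$, the solution (8) then has

$$
\Phi=\Phi_1(pr+p')=\Phi_1\left[p_0\,r+p_1\,rt+p_2\,r\left(t^2-r^{-2}\right)\right]. \tag{9}
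$$

This is the SL(2) triplet of Ref. [2], and $\mu$ is its Casimir in units of $\Phi_1^2$. When $\Phi_1\neq0$, as it is for all the black holes named in this paper, solutions with different $\mu$ are not related by gauge transformations, rotations, or SL(2).

## 3 Symmetries of the extreme Kerr throat

### 3.1 Reparametrizations and rotations

Let $\mathcal T$ be the rotation $x\to x+K\int\mu\,dv$, which sends $e^a\to e^a+\mu K^adv$. Our maps are $\Psi_f=\mathcal T\circ\varphi_f$, that is,

$$
\Psi_f:\ (v,r,x)\mapsto\left(f,\ \ pr+p',\ \ x+K\left[-\log p+\int\frac{p'^2-2pp''}{p}\,dv\right]\right). \tag{10}
$$

Taking $p=1-\varepsilon\,\epsilon'(v)$ and differentiating at $\varepsilon=0$ gives the generators

$$
\xi=\epsilon\,\partial_v-(r\epsilon'+\epsilon'')\,\partial_r+(\epsilon'+2\epsilon'')\,K,\qquad \epsilon''''=0. \tag{11}
$$

The modes $\epsilon=1,v,v^2$ are isometries, and $\epsilon=v^3$ changes $\mu$. The new ingredient is the term $2\epsilon''K$.

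Suppose that, in some gauge $\tilde h=h+\mathcal L_\zeta\bar g$, the rotated tensor $\mathcal T^*\tilde h$ is a solution around $g_\mu$. Pulling back by $\varphi_f$ then gives

$$
\mathcal E(\bar g,\Psi_f^*\tilde h)=0. \tag{12}
$$

Only the perturbation has been transformed in this equation, and its dilaton is (9). It is the finite version of the condition $\mathcal E(\bar g,\mathcal L_\xi\tilde h)=0$ that defines an accidental symmetry [1,3]. Our task is to find a smooth $\zeta$.

### 3.2 Constructing the map

Write $s=\sin^2\theta$. The Kerr metric with $a=1$ is

$$
-\frac{\Delta}{\rho^2}(d\hat v-s\,d\hat\phi)^2+2\,d\hat r\,(d\hat v-s\,d\hat\phi)+\rho^2d\theta^2+\frac{s}{\rho^2}\left[(\hat r^2+1)\,d\hat\phi-d\hat v\right]^2,
$$

where $\Delta=\hat r^2-2M\hat r+1$ and $\rho^2=\hat r^2+\cos^2\theta$. Put

$$
M=1+\tfrac12\lambda^2\mu,\qquad \hat v=2v/\lambda,\qquad \hat r=1+\lambda r,\qquad \hat\phi=\phi+v/\lambda,
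$$

and expand in $\lambda$ at fixed $\mu$. The leading term is

$$
g_\mu=\Gamma(\sigma_\mu+d\theta^2)+\nu\,e^2,\qquad \Gamma=2-s,\quad \nu=4s/\Gamma,\quad e=d\phi+r\,dv, \tag{13}
$$

so $K=\partial_\phi$. The coefficient of $\lambda$ is

$$
\begin{aligned}
h^{\rm Kerr}_\mu={}&\Gamma r^3dv^2+sr\,\sigma_\mu+2r\,d\theta^2\\
&+e\left[\frac{2r\nu(1-s)}{\Gamma}\,e-2s\,dr+\big(2s(r^2-\mu)-\nu r^2\big)dv\right].
\end{aligned} \tag{14}
$$

We first simplify this with the smooth vector field

$$
V=-\frac{\Gamma}{4}(\partial_v-r\partial_\phi)+\frac s4(r^2-\mu)\,\partial_r-\frac r4\sin2\theta\,\partial_\theta+\frac{\mu v}{2}\,\partial_\phi .
$$

Its action on the ingredients of Eq. (13) is

$$
\begin{aligned}
V(\Gamma)&=rs(1-s), &\qquad \mathcal L_V(\sigma_\mu+d\theta^2)&=\tfrac12sr\,\sigma_\mu-r(1-2s)\,d\theta^2,\\
V(\nu)&=-\frac{2r\nu(1-s)}{\Gamma}, & \mathcal L_Ve&=\tfrac14\Gamma\,dr+\left[\tfrac14s(r^2-\mu)+\tfrac12\mu\right]dv .
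\end{aligned}
$$

All terms containing $e$ cancel in $\hat h_\mu=h^{\rm Kerr}_\mu+\mathcal L_Vg_\mu$, and we are left with

$$
\hat h_\mu=\Gamma r^3dv^2+\tfrac32\,\Gamma sr\left(\sigma_\mu+2\,d\theta^2\right). \tag{15}
$$

This has $\Phi_1=1$. Its entire dependence on temperature is the term $\tfrac32\mu\Gamma sr\,dv^2$.

A rotation can supply that term. For $z=\tfrac3{16}\Gamma^2r$, the pure gauge perturbation

$$
\mathcal L_{z\partial_r}g_\mu=2\Gamma\,dv\,(dz-zr\,dv)+\tfrac32\,\Gamma sr\,dv\,e \tag{16}
$$

is independent of $\mu$. We write the extreme anabasis perturbation in the gauge

$$
\boxed{\ \tilde h=\Gamma r^3dv^2+\tfrac32\,\Gamma sr\left(\sigma_0+2\,d\theta^2+dv\,e\right)+2\Gamma\,dv\,(dz-zr\,dv).\ } \tag{17}
$$

It is polynomial in $r$. It is smooth on the sphere because $s\,d\theta^2=(d\cos\theta)^2$ and $s\,d\phi$ are smooth. Under $e\to e+\mu\,dv$, the combination $\sigma_0+dv\,e$ becomes $\sigma_\mu+dv\,e$. Therefore

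$$
\mathcal T^*\tilde h=\hat h_\mu+\mathcal L_{z\partial_r}g_\mu , \tag{18}
$$

exactly in $\mu$. The right side is near-extreme Kerr in a smooth gauge, so Eq. (12) holds for every quadratic $p$.

For example, $p=1-\mu v^2/4$ gives $f=(2/\sqrt\mu)\,{\rm artanh}(\sqrt\mu\,v/2)$. The map $\Psi_f$ takes the region $p>0$ onto the whole ingoing patch. It turns (17) into the anabasis perturbation of a Kerr black hole whose Hawking temperature is $\lambda\sqrt\mu/4\pi$ at leading order in $\lambda$.

### 3.3 Why the rotation is needed

The generator $\xi$ of Ref. [3] is an AdS₂ vector field, lifted so as to preserve $e$. It has $\xi^r=\delta\Phi$, and $\delta\sigma=\mathcal L_\xi\sigma_0$ is proportional to $dt^2+dr^2/r^4$. The cubic mode of Eq. (11) with $2\epsilon''K$ omitted has the same properties, except that $\delta\sigma$ is a constant multiple of $dv^2$.

By Eq. (15), the first-order change toward near-extreme Kerr is $\tfrac32\Gamma s\,\delta\Phi\,(\sigma_0+2d\theta^2)$ plus $\Gamma$ times a $\theta$-independent tensor on AdS₂. Suppose that $\mathcal L_\xi(\hat h_0+\mathcal L_\zeta\bar g)$ equals this change up to gauge. Commuting the Lie derivatives, we obtain

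$$
\Gamma\left(\tau+\tfrac32sr\,\delta\sigma\right)+\mathcal L_\zeta(\Gamma\,\delta\sigma)=\mathcal L_\chi\bar g
$$

for some vector $\chi$ and some $\theta$-independent tensor $\tau$ on AdS₂. By averaging we may take $\zeta$ and $\chi$ axisymmetric.

The left side contains no $e$, which forces $\chi^\theta=0$ and $\mathcal L_\chi e=0$. Then $\mathcal L_\chi(dr\wedge dv)=0$, so $\chi^v$ and $\chi^r$ are independent of $\theta$. The mixed components with $d\theta$ now give $\delta\sigma(\partial_\theta\zeta,\cdot)=0$. For either choice of $\delta\sigma$, this makes $\mathcal L_\zeta\delta\sigma$ independent of $\theta$. Thus $\tfrac32sr+\zeta^\theta\partial_\theta\log\Gamma$ must be a function $\omega(v,r)$, or

$$
\zeta^\theta=\frac{\Gamma}{\sin2\theta}\left(\tfrac32\,r\sin^2\theta-\omega\right). \tag{19}
$$

Regularity at the poles requires $\omega=0$, while regularity at the equator requires $\omega=3r/2$. This is the dichotomy found in Ref. [3]. As a check, $\zeta^\theta+V^\theta$ with $\omega=-17r/2$ equals

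$$
\frac{r\,(217+56\cos2\theta-\cos4\theta)}{16\sin2\theta},
$$

which is the polar component of their Eq. (44).

Without the rotation, the angular dependence of the thermal term has to come from displacing the warp factor $\Gamma$, and that fails at the critical points of $\Gamma$.

## 4 Symmetries of general throats

### 4.1 Reduction to the cross-section

We return to Eqs. (1) and (4) and seek torus-invariant vector fields

$$
\zeta=b\,(\partial_v-rK)+z\,\partial_r+Z,\qquad \chi=c\,\partial_r+WvK,
$$

with $Z$ tangent to $\Sigma$ and $W$ constant, such that

$$
\mathcal T^*\tilde h=h_\mu+\mathcal L_{\zeta+\mu\chi}\,g_\mu. \tag{20}
$$

The right side is a solution by Sec. 2, so Eq. (20) implies Eq. (12) in any theory.

Let $\kappa=\gamma_{ab}K^bdx^a$, $N=\kappa\cdot K$, and $K^\flat=\kappa_ae^a$. Then

$$
\begin{aligned}
\mathcal T^*\tilde h&=\tilde h+2\mu\,dv\;\tilde h(K,\cdot)+\mu^2\,\tilde h(K,K)\,dv^2,\\
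\tilde h(K,\cdot)&=h(K,\cdot)+(i_Zd\kappa)_ae^a+N(z\,dv-b\,dr)+d(\kappa\cdot Z),\\
h_\mu&=h-2\mu\,dv\left(\beta_ae^a+\tfrac32\alpha r\,dv\right),\\
\mathcal L_\zeta g_\mu&=\mathcal L_\zeta\bar g+\mu\,dv\left[Z(\Gamma)\,dv+2\Gamma\,db\right],\\
\mathcal L_\chi g_\mu&=2\,dv\left[\Gamma\,dc+(c+W)K^\flat-c\,\Gamma r\,dv\right].
\end{aligned}
$$

The second line is Cartan's formula for $\mathcal L_\zeta K^\flat$. After $\tilde h$ is canceled, every term in Eq. (20) contains a factor $2\mu\,dv$. Removing it leaves an equation between one-forms. Define

$$
m=b+c,\qquad \psi=\kappa\cdot Z-\Gamma m,\qquad \varrho_a=-\beta_a-r\,q_{ab}K^b .
$$

The $e^a$, $dr$, and $dv$ components of that equation are

$$
\mathcal L_Z\kappa-\Gamma\,dm-(c+W)\,\kappa=\varrho, \tag{21}
$$

$$
\partial_r\psi=Nb, \tag{22}
$$

$$
Nz=Q\equiv-\partial_v\psi-r\left(\tfrac32\alpha+c\,\Gamma\right)+\tfrac12Z(\Gamma)-r^2\beta_aK^a-\tfrac12\mu\left[r\,q_{ab}K^aK^b+Z(N)\right]. \tag{23}
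$$

In Eq. (21), and in equations derived from it, $d$ and $\mathcal L_Z$ act on $\Sigma$ at fixed $(v,r)$. Neutral scalars impose no condition, because $\mathcal T$ preserves their perturbations and $\chi$ annihilates their backgrounds.

It suffices to solve Eqs. (21) and (22) in such a way that $Q/N$ is smooth. The infinitesimal statement in result B then follows as well. A solution of Eqs. (21)–(23) at $\mu=0$ satisfies Eq. (20) up to $O(\mu^2)$. Differentiating along $p=1-\varepsilon\epsilon'$ gives $\mathcal E(\bar g,\mathcal L_\xi\tilde h)=0$ for every cubic $\epsilon$.

For RN, $K$ and $\beta$ vanish and $\alpha/\Gamma$ is constant. The equations are solved by $\zeta=0$ and $c=-3\alpha/2\Gamma$, which gives a finite form of the electrovacuum symmetry of Ref. [1].

### 4.2 Four dimensions

Let $\Sigma=S^2$ and $K=k\,\partial_\phi$ with $k\ne0$. Choose coordinates $(x,\phi)$ that diagonalize $\gamma$, such that smooth axisymmetric functions are smooth functions of $x\in[-1,1]$. Then $N$ is positive inside this interval and has simple zeros at its ends. In this subsection a prime denotes $\partial_x$.

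Take all unknowns independent of $v$, and write

$$
Z=NU\,\partial_x+wK,\qquad \varrho=\varrho_x\,dx+\varrho_\kappa\,\kappa,\qquad L=\Gamma/N.
$$

The functions $\varrho_x$ and $\varrho_\kappa$ are smooth, and $Z$ is smooth whenever $U$ and $w$ are. Eqs. (21) and (22) become

$$
UN'-(c+W)=\varrho_\kappa, \tag{24}
$$

$$
\partial_xw=L\,\partial_xm+\varrho_x/N,\qquad \partial_rw=L\,\partial_rm+m-c. \tag{25}
$$

Since $K$ and $Z$ vanish at the poles, $Q/N$ is smooth provided that

$$
c=-\frac{3\alpha}{2\Gamma}\qquad\text{at } x=\pm1. \tag{26}
$$

We first determine $U$ and $c$, and then $m$ and $w$.

*Without a Maxwell field.* Set $W=0$ and let Eq. (24) define $c$. Because $N'(\pm1)\neq0$, condition (26) only prescribes the values of $U$ at the poles. Any smooth interpolation will do.

*With a Maxwell field.* A closed background field with the symmetries of the throat is $\bar F=d(E\,e^\phi/k)$ for some function $E(x)$. The gauge-transformed potential is $\delta A+i_\zeta\bar F$, and $\mathcal T$ adds $\mu[rA_aK^a+Z(E)]\,dv$ to it. On the right side of Eq. (20), Eq. (7) contributes $-\mu A_0\,dv$, and

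$$
i_\chi\bar F=(c+W)E\,dv-d(WvE).
$$

The field strengths on the two sides therefore agree if

$$
UNE'-(c+W)E=C-A_0-rA_aK^a \tag{27}
$$

for a constant $C$. The nondegeneracy condition of result B is

$$
NE'-N'E\ne0\quad\text{on }[-1,1]. \tag{28}
$$

It ensures that Eqs. (24) and (27) have a unique smooth solution for $U$ and $c+W$. At the poles, this solution has $c=(A_0-C)/E-W$. Since $N'$ has opposite signs at the two poles, condition (28) implies that $E$ does too. We can thus choose $C$ and $W$ to satisfy both conditions (26).

For magnetic Kerr–Newman, $N\propto(1-x^2)/\rho_+^2$ and $E\propto x/\rho_+^2$, with $\rho_+^2=r_+^2+a^2x^2$. Hence $NE'-N'E\propto(1+x^2)/\rho_+^4$, and Eq. (28) holds for all nonzero spin and charge.

*Solving for $m$ and $w$.* Write $m=m_0(x)+\mathcal M$ with $m_0'=\beta_x/\Gamma$. Eq. (25) becomes

$$
\partial_xw=L\,\partial_x\mathcal M-\frac{rk\,q_{x\phi}}{N},\qquad \partial_rw=L\,\partial_r\mathcal M+\mathcal M+m_0-c, \tag{29}
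$$

with integrability condition

$$
\partial_x\mathcal M+L'\,\partial_r\mathcal M=J\equiv\partial_x(c-m_0)-\frac{k\,q_{x\phi}}{N}. \tag{30}
$$

At a pole, the rotation-invariant tensor $q$ is a multiple of $\gamma$. Thus $q_{x\phi}$ vanishes there, and $J$ is smooth.

Fix any $r_0>0$, and multiply $J$ by a smooth cutoff that equals one for $r\ge-r_0$ and zero for $r\le-r_0-1$. Then

$$
\mathcal M(r,x)=\int_0^xJ\big(r-L(x)+L(y),\,y\big)\,dy \tag{31}
$$

solves Eq. (30) for $r>-r_0$.

We must check the poles, near which $1/L$ is a smooth coordinate. For bounded $r$ and $x$ close to a pole, the cutoff confines $y$ to the same neighborhood. Changing variables to $\tilde r=r-L(x)+L(y)$ gives

$$
\mathcal M=\int_{-r_0-1}^{r}\frac{J(\tilde r,y)}{L'(y)}\,d\tilde r,\qquad \frac1{L(y)}=\frac{1/L(x)}{1+(\tilde r-r)/L(x)} .
$$

The function $1/L'$ is smooth with a double zero at the pole, so $\mathcal M$ is $N^2$ times a smooth function. The right sides of Eq. (29) are therefore the components of a smooth closed one-form on the strip $r>-r_0$, $|x|\le1$. Integrating it gives a smooth $w$, and Eq. (23) gives a smooth $z$.

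This proves cases 1 and 2. They include Kerr–(anti-)de Sitter, and any higher-derivative correction of it that has a perturbation of the form (4). For Kerr–(anti-)de Sitter and Kerr–Newman, the area is proportional to $\hat r^2+a^2$ to first order off the horizon, so $\Phi_1\ne0$.

### 4.3 Higher dimensions

An extreme Myers–Perry black hole in $D=2n+1$ or $D=2n+2$ has $n$ nonzero spin parameters, which we take to be $a_i>0$. Let $u_i$ be the squared direction cosines, set $r_+=1$, and write $\eta_i=1/(1+a_i^2)$. By Eqs. (2.15)–(2.17) of Ref. [10], the throat has the form (1) with

$$
\Gamma\propto F_+=1-\sum_i a_i^2\eta_iu_i,\qquad \gamma_{ij}=\frac{u_i}{\eta_i}\,\delta_{ij}+\frac{a_iu_i\,a_ju_j}{F_+},\qquad K^i\propto a_i\eta_i^2,
$$

where $i,j$ label the angles $\phi^i$. To first order off the horizon, the area is proportional to $\prod_i(\hat r^2+a_i^2)$, divided by $\hat r$ in odd $D$. The extremality condition makes its logarithmic derivative $1/r_+$, so $\Phi_1\neq0$.

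Up to a positive constant, $\kappa=\sum_i\kappa_i\,d\phi^i$ with

$$
\kappa_i=a_i(\eta_i+Y)\,u_i,\qquad Y=\frac1{F_+}\sum_ja_j^2\eta_j^2u_j . \tag{32}
$$

Regard $\kappa$ as a one-form on the unit ball $B\subset\mathbb C^n$ with coordinates $\sqrt{u_i}\,e^{i\phi^i}$. Eq. (32) implies

$$
\sum_i a_i\eta_i\kappa_i=YF_++Y(1-F_+)=Y.
$$

Thus $Y$ is linear in the $\kappa_i$, and the smooth map $\sqrt{u_i}\,e^{i\phi^i}\mapsto\sqrt{\kappa_i}\,e^{i\phi^i}$ has a smooth inverse on its image. It follows that $d\kappa$ is symplectic on $B$, and that the Hamiltonian vector field of any invariant function is tangent to the tori.

The vector field defined by $i_Xd\kappa=\kappa$ is $X=\sum_i\kappa_i\,\partial/\partial\kappa_i$, and it satisfies

$$
X(u_i)=\frac{\eta_iu_i}{\eta_i+Y}. \tag{33}
$$

In particular, $X$ is transverse to $\partial B$, and $\Gamma-X(\Gamma)>0$. With $W=0$, Eq. (21) reads

$$
i_Zd\kappa=c\,\kappa-m\,d\Gamma-d\psi+\varrho. \tag{34}
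$$

*Odd $D$.* Here $\Sigma=\partial B$. The transversality of $X$ means that $\kappa$ is a contact form on $\Sigma$: the kernel of $d\kappa$ is a line on which $\kappa\neq0$. That line is spanned by the Hamiltonian vector field of $\sum_i u_i$, so $d\Gamma$ vanishes on it.

Set $b=\psi=0$, which solves Eq. (22). Eq. (34) becomes a square algebraic system for $Z$,

$$
i_Zd\kappa+c\,(d\Gamma-\kappa)=\varrho,\qquad c=\kappa\cdot Z/\Gamma.
$$

If $\varrho=0$, contraction with the kernel of $d\kappa$ gives $c=0$, and then $Z=0$. The system is therefore invertible at every point and has a smooth solution. Since $N>0$ everywhere, $z=Q/N$ is smooth as well.

*Even $D$.* Now $\Sigma$ consists of two copies of $B$ joined along the equator $u_0\equiv1-\sum_i u_i=0$. The functions and one-forms in our equations are even under the equatorial reflection, so they descend smoothly to $B$.

Choose any smooth invariant $\psi$ for which $b=\partial_r\psi/N$ is smooth, and set

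$$
m=\frac{X(\psi)-\psi-\varrho\cdot X}{\Gamma-X(\Gamma)},\qquad c=m-b. \tag{35}
$$

Eq. (34) then determines $Z$. Contracting it with $X$ confirms that $\kappa\cdot Z=\psi+\Gamma m$, so Eqs. (21) and (22) hold. On invariant functions, $Z$ acts as $cX+Z_\varrho$, where $i_{Z_\varrho}d\kappa=\varrho$. Two regularity conditions remain.

At the equator, $Z$ lifts smoothly to $\Sigma$ if $Z(u_0)=0$. Since $X(u_0)\neq0$, this prescribes $c$ on $\partial B$. Take $\psi=u_0\psi_1$ nearby. On $\partial B$, Eq. (35) gives

$$
c=\frac{\psi_1X(u_0)-\varrho\cdot X}{\Gamma-X(\Gamma)},
$$

so a suitable $\psi_1$ meets the condition.

At the center of $B$, which represents the poles, $N$ vanishes and we need $Q/N$ to be smooth. Take

$$
\psi=\psi_0(v,u)+N\int_0^rb\,dr
$$

nearby, and expand in homogeneous polynomials of degree $j$ in $u_1,\dots,u_n$. Since $N=O(u)$ and $X=\sum_i u_i\partial_{u_i}$ to leading order, Eqs. (23) and (35) give

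$$
Q_j=-\partial_v\psi_{0,j}+r\left[\Gamma(0)\,b_j-(j-1)\,\psi_{0,j}\right]+\cdots .
$$

The omitted terms are fixed by the data and by lower orders. Integrating in $v$, we choose $\psi_{0,j}$ so that $Q_j$ vanishes at $r=0$. The remainder is divisible by $r$, and we choose $b_j$ to cancel it.

By Borel's lemma, there are smooth functions $\psi_0$ and $b$ with these Taylor coefficients. Then $Q$ vanishes to infinite order at the center. Because $N$ is bounded below by a positive multiple of $\sum_i u_i$, the quotient $Q/N$ is smooth.

Finally, we interpolate between the two choices of $\psi$ in the intermediate region, where $N>0$ and there is no condition to satisfy. This completes the proof of result B.

## 5 Adding radiation

For RN, accidental symmetries can also switch on matter [1]. We now show that this happens for Kerr, starting from the same perturbation (17).

Let $f$ be arbitrary, so that $\mu$ is a function of the advanced time of $g_\mu$. Eqs. (3), (16), and (18) remain valid. We therefore need only the $O(\lambda)$ Ricci tensor of $g_\mu+\lambda\hat h_\mu$ with $\mu=\mu(v)$.

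Its components are polynomial in $r$, $\mu$, and the derivatives of $\mu$. Assign scaling weight $1$ to $r$, weight $-1$ to $v$, and weight $2$ to $\mu$. Then $g_\mu$ has weight zero, while $\hat h_\mu$ and the linearized Ricci tensor have weight one. Terms without derivatives of $\mu$ cancel, because constant $\mu$ gives a vacuum solution. A coefficient containing a derivative of $\mu$ has weight at least three, and the basis tensor of lowest weight is $dv^2$, of weight $-2$. The only possible term is a function of $\theta$ times $\mu'dv^2$.

We can find that function by working to first order in $\mu$. Consider the hypersurface $r=r_*(v)$ with $2r_*'=-\mu$. Its induced metric is

$$
\Gamma\,(1+3\lambda s\,r_*)\,d\theta^2+\nu\,(d\phi+r_*dv)^2 .
$$

The hypersurface is null, with generator $\partial_v-r_*\partial_\phi$ and expansion $\vartheta=\tfrac32\lambda s\,r_*'$. At $\mu=r_*=0$ it is a degenerate Killing horizon, so its expansion, shear, and inaffinity are all of first order. The Raychaudhuri equation reduces to

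$$
R_{vv}=-\partial_v\vartheta=\tfrac34\lambda s\,\mu'.
$$

Pulling back by $\varphi_f$ turns $\mu'dv^2$ into $-2p'''dv^2$. The linearized Einstein tensor around the fixed NHEK background is thus

$$
\boxed{\ \mathcal E(\bar g,\Psi_f^*\tilde h)=-\frac32\left(\frac1{f'}\right)'''\sin^2\theta\;dv^2\ } \tag{36}
$$

for every $f$ with $f'>0$. This completes result A.

The source is null dust falling along $\partial_r$, and it is conserved by the Bianchi identity. Its energy density is nonnegative exactly when $\mu$ is nondecreasing. Any time profile is obtained by integrating three times for $p$, on the interval where $p>0$. For instance, $p=1-\tfrac14\mu_0v^2\,\Theta(v)$ gives the shock wave

$$
\mathcal E=\tfrac34\,\mu_0\,\delta(v)\sin^2\theta\,dv^2,
$$

across which the Casimir jumps from zero to $\mu_0$.

## 6 Discussion

In Refs. [1,3], accidental symmetries were interpreted as large diffeomorphisms of AdS₂ that obey the linearized Schwarzian equation $\epsilon''''=0$. Eq. (36) extends this interpretation to finite reparametrizations of a spinning throat. Its vacuum condition $(1/f')'''=0$ is the full Schwarzian equation of Ref. [1] with constant source.

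The generators (11) do not lie in the Virasoro algebra used in Ref. [3]. They lie in its extension by the time-dependent rotations $y(v)K$; a related current algebra appears in Ref. [6]. For Kerr, the rate of the rotation $\mathcal T$ can be multiplied by any nonzero constant if $z$ in Eq. (17) is divided by the same constant. Sec. 3.3 shows that it cannot be set to zero. As in the earlier work, the symmetry belongs to a generator together with a choice of gauge for the perturbation, while the change in $\mu$ that it produces is gauge invariant.

The proof of result B used only the locality and covariance of the field equations. In four dimensions, higher-derivative terms therefore cannot remove the symmetry as long as the throat and its perturbation (4) survive, along with condition (28) in the charged case. Such terms can make extremal horizons nonsmooth [13], so the existence of the perturbation (4) is a hypothesis that must be checked in each theory.

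Several questions remain open. Among rotating throats, we found a single gauge that works for all finite $\mu$ only for Kerr; elsewhere the gauge depends on $\mu$ through the last term of Eq. (23). Kerr–Newman was treated in the magnetic duality frame, and theories with several Maxwell fields impose more conditions than our ansatz can generally meet. Finally, the radiation in Eq. (36) is null dust with a fixed angular profile. We have not settled whether vacuum gravitational waves on NHEK can be generated in the same way, a question raised in Ref. [3].
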